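\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\la}{\lessapprox}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon_0}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\begin{document}

\title[Primitive equations without diffusivity]{Non-uniqueness of solutions to the viscous primitive equations without diffusivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the primitive equations with full viscosity and with no diffusivity in the temperature equation. We prove that viscosity alone does not make this system well-posed, and that the threshold for uniqueness is log-Lipschitz regularity of the temperature. For a fluid at rest, with a temperature profile having the modulus of continuity $r\log^\beta(1/r)$ for every $\beta>1$, and under an arbitrarily small, smooth, horizontally uniform body force, we construct a continuum of solutions. They have Lipschitz horizontal velocities, keep the initial modulus of continuity, and satisfy the energy equality. For $\beta=1$ we prove weak-strong uniqueness. We also show that the set of Leray--Hopf solutions is not weakly closed: solutions with the same initial data, and with forces tending to zero in $C^\infty$, can converge to a limit which does not solve the equations. The construction uses an inverse cascade of kinetic-type instabilities, controlled by an effective viscous flux and by velocity averaging.
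\end{abstract}

\maketitle

\section{Introduction}

Large scale flows of the ocean and the atmosphere are described by the primitive equations, in which the hydrostatic balance replaces the vertical momentum equation. The vertical velocity is then recovered from incompressibility, at the cost of one horizontal derivative. In the existing global theory, this loss is made up for by viscosity and diffusivity together. Li--Titi \cite{LT} asked whether viscosity alone is enough. They showed that it is enough for the tropical climate model of Frierson--Majda--Pauluis \cite{FMP}, which is the truncation of the primitive equations to the barotropic and the first baroclinic modes.

Here we consider the system without truncation:
\begin{align}
&\p_tv+(v\cdot\nabla_H)v+w\p_zv-\Delta v+\nabla_Hp=f,\label{pe1}\\
&\p_zp=\theta,\qquad \operatorname{div}_Hv+\p_zw=0,\label{pe2}\\
&\p_t\theta+v\cdot\nabla_H\theta+w\p_z\theta=0,\label{pe3}
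\end{align}
in $\Omega=\mathbb T^2\times(0,1)$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$ and $\nabla_H=(\p_x,\p_y)$. The unknowns are the horizontal velocity $v=(v^1,v^2)$, the vertical velocity $w$, the pressure $p$ and the temperature $\theta$. The body force $f$ is given, and there is no heat source. The boundary and initial conditions are
\begin{equation}\label{bc}
(\p_zv,w)|_{z=0,1}=0,\qquad (v,\theta)|_{t=0}=(v_0,\theta_0).
\end{equation}

Let us recall what is known. With full diffusivity, global weak solutions exist by Lions--Temam--Wang \cite{LTW}, and global strong solutions by Cao--Titi \cite{CT07}, see also \cite{KOB,KZ}. Strong solutions remain global with only vertical or only horizontal diffusivity, see \cite{CT12,CLT16,CLT20,WZ}. Without diffusivity, Luo--Wang--Du \cite{LWD} proved local well-posedness in two dimensions for strictly stratified $H^4$ data, and Luo--Wang \cite{LW} proved global stability of an affine stratification. As for weak solutions of the system without temperature, Li--Liu--Titi--Wang \cite{LLTW2} proved that they are unique in two dimensions. In three dimensions they need not be unique, see Liao--Tan \cite{LiaoTan} and Li--Liu--Titi--Wang \cite{LLTW3}; the initial velocities there are unbounded, and uniqueness for $L^4$ data is announced in \cite{LLTW3}. Finally, the two-dimensional viscous Boussinesq system without diffusivity is globally well-posed \cite{CHAE,HOULI}, and its solutions are unique even for $L^2$ data, see Danchin--Paicu \cite{DP}.

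In view of these results, one might expect uniqueness for (\ref{pe1})--(\ref{bc}), at least for two-dimensional flows with a smooth initial velocity and a bounded temperature. Our aim is to show that this is false, and to locate the regularity at which uniqueness is restored.

We write $u=(v,w)$, and denote by $\|\cdot\|_r$ the $L^r$ norm in space. For $\beta\geq1$, $LL^\beta$ is the space of functions with modulus of continuity $Cr\log^\beta(e+1/r)$. Let $f\in L^2(\Omega\times(0,T))$. A \emph{Leray--Hopf solution} on $[0,T]$ is a pair $(v,\theta)\in C_w([0,T];L^2)$, with $v\in L^2(0,T;H^1)$, $\operatorname{div}_H\int_0^1v\,dz=0$ and $w=-\int_0^z\operatorname{div}_Hv\,dz'$, which has the following two properties. It satisfies (\ref{pe1})--(\ref{bc}) weakly against Lipschitz test functions, those for (\ref{pe1}) obeying the same constraint as $v$. Moreover, for every $t$,
\begin{equation}\label{energy}
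\frac12\|v(t)\|_2^2+\int_0^t\|\nabla v\|_2^2\,ds\leq\frac12\|v_0\|_2^2+\int_0^t\!\!\int_\Omega(\theta w+f\cdot v),\qquad\|\theta(t)\|_2\leq\|\theta_0\|_2.
\end{equation}

Our main results are the following three theorems.

\begin{theorem}[Non-uniqueness]\label{thm1}
Let $T>0$, and let $\Theta_*\in C^\infty([0,1])$ be constant near each of the points $0,\frac12,1$. There are a profile $\Theta=\Theta(z)$ and a force $f=(f^1(z,t),0)$, with
$$
\Theta\in\bigcap_{\beta>1}LL^\beta,\qquad f^1\in C^\infty([0,1]\times[0,T]),
$$
such that system (\ref{pe1})--(\ref{bc}), with $(v_0,\theta_0)=(0,\Theta)$, has a continuum of Leray--Hopf solutions on $[0,T]$, no two of which coincide on any interval $(0,t)$. They are independent of $y$, have $v^2=0$, and satisfy
$$
v\in L^\infty(0,T;W^{1,\infty}),\qquad(w,\theta)\in L^\infty(0,T;LL^\beta)\quad\mbox{for all }\beta>1.
$$
For each of them, $\theta$ is transported by a volume preserving bi-Lipschitz flow of $u$, and both relations in (\ref{energy}) are equalities. Given $m$ and $\beta>1$, the norms $\|f\|_{C^m}$ and $\|\Theta-\Theta_*\|_{LL^\beta}$ can be made arbitrarily small.
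\end{theorem}

\begin{theorem}[Failure of weak closedness]\label{thm2}
The data $\Theta$ and $f$ in Theorem \ref{thm1} can be chosen so that the following also holds. For each $n\geq1$, there is a Leray--Hopf solution $(v_n,\theta_n)$, with initial data $(0,\Theta)$ and force $f/n$, such that, along a subsequence,
$$
v_n\to0\mbox{ uniformly},\qquad w_n\overset{*}{\rightharpoonup}0,\qquad\theta_n(t)\overset{*}{\rightharpoonup}\theta_\infty(z,t)\quad\mbox{in }L^\infty,
$$
and $\int_0^1z(\theta_\infty(z,t)-\Theta(z))dz>0$ for all $t\in(0,T]$. In particular, the limit does not satisfy (\ref{pe3}).
\end{theorem}

\begin{theorem}[Uniqueness]\label{thm3}
Let $(\bar v,\bar\theta)$ be a Leray--Hopf solution such that $\bar v$ is Lipschitz on $\Omega\times[0,T]$ and $(\bar w,\bar\theta)\in L^\infty(0,T;LL^1)$. Then every Leray--Hopf solution with the same initial data and force coincides with it.
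\end{theorem}

\begin{remark}
(i) The data in Theorem \ref{thm1} also produce a shear flow $v=(V(z,t),0)$, $w=0$, $\theta=\Theta(z)$, with $V$ smooth. By Theorem \ref{thm3}, this is the only solution whenever $\Theta\in LL^1$. Thus the condition $\beta>1$ is sharp.

(ii) By Theorem \ref{thm2}, the heat flux $w\theta$ is not weakly continuous along solutions which obey the energy equality and the maximum principle. Hence these a priori bounds, which suffice for the Boussinesq system, do not by themselves allow one to pass to the limit in (\ref{pe1})--(\ref{pe3}).

(iii) Our force is smooth up to $t=0$, in contrast with those in \cite{VISHIK,ABC}, but it is not zero, and we do not treat the case $f=0$. The profile $\Theta$ lies in every $C^\alpha$, $\alpha<1$, but not in $H^1$. We make no claim about the lifespan of solutions with smooth data.
\end{remark}

The starting point of the proof is the effective viscous flux used in \cite{LT}. Let $K=(-\p_z^2)^{-1}$, with Dirichlet conditions. For two-dimensional flows, $\p_z(w-K\theta)$ is more regular than $\p_zw$. Hence, near a shear flow and at high horizontal frequencies, the temperature obeys the kinetic-type equation
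$$
\p_t\theta+V(z,t)\p_x\theta+K(\theta-\Theta)\,\p_z\theta\approx0.
$$
In a monotone shear, a bump of height $a$ in $\Theta$ has an instability of Penrose type \cite{PEN}, with growth rate of order $a$. Two facts are decisive. First, the rate does not depend on the size of $V$, which only selects the unstable frequencies. Second, if $V$ is a sawtooth which gives the same velocities to $n$ separate bumps, then the bumps act together, and the rate becomes $na$. So a shear which is very small in $C^\infty$ can switch a very fast instability on and off, in a layer where $\Theta$ is almost Lipschitz.

We stack infinitely many such layers and activate them one after another, at times accumulating at zero. The heat flux of the waves grown in one layer seeds the next layer at a much lower frequency. This seed is only quadratic in the amplitude, so the old waves, which are not damped, have to be made harmless. This is achieved by velocity averaging. Non-uniqueness caused by instability appears in Vishik \cite{VISHIK} and Albritton--Bru\'e--Colombo \cite{ABC}, and, for the two-stream instability, in Iacobelli \cite{IAC}. Quadratic transfer from high to low frequencies is the mechanism of Coiculescu--Palasek \cite{CP}; see \cite{LiaoTan,LLTW3} for cascades through layers of the velocity. The use of widely separated scales to keep a force smooth is in the spirit of C\'ordoba--Mart\'inez-Zoroa \cite{CMZ}.

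Regarding uniqueness, we compare a weak solution with a mollification of $\bar\theta$, and use a logarithmic Gronwall argument of Yudovich type \cite{YUD}.

The paper is organized as follows. Section \ref{sec2} contains two averaging lemmas. In section \ref{sec3}, we construct the shear flow and analyze its instabilities. Theorems \ref{thm1} and \ref{thm2} are proved in section \ref{sec4}, and Theorem \ref{thm3} in section \ref{sec5}.

\section{Preliminaries}\label{sec2}

In sections \ref{sec2}--\ref{sec4}, we work on $\mathcal O=\mathbb T\times(0,1)$. The spaces $H_0^1$ and $H^{-1}$ refer to the variable $z\in(0,1)$, with $\|q\|_{H^1_0}=\|q'\|_{L^2}$, and $\langle\cdot,\cdot\rangle$ is their bilinear pairing. The operator $K$ is an isometry from $H^{-1}$ onto $H_0^1$, and its kernel is symmetric, with $K(z,z')=z(1-z')$ for $z\leq z'$. We denote by $q_k$ the Fourier coefficients of $q$ in $x$, and by $P_{\leq\Lambda}$ and $P_{>\Lambda}$ the projections onto $|k|\leq\Lambda$ and $|k|>\Lambda$.

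We call a function $b(z)$ \emph{$M$-nondegenerate on} $\Sigma\subset(0,1)$ if $|b'|\leq1$ on $(0,1)$ and $|\{z\in\Sigma:|b(z)-c|\leq r\}|\leq Mr$ for all $c\in\mathbb R$, $r>0$. In this case
\begin{equation}\label{sub}
\int_\Sigma\frac{\rho^2}{(b(z)-c)^2+\rho^2}\,dz\lesssim M\rho,\qquad\rho>0.
\end{equation}
The first lemma is a version of the classical averaging lemmas \cite{GLPS,DL}.

\begin{lemma}[Velocity averaging]\label{avg}
Let $b$ be $M$-nondegenerate on $\Sigma$. Suppose that $q,q^1,q^2,q^3\in L^2(\mathcal O\times\mathbb R)$, that $q=0$ for $z\notin\Sigma$, and that
$\p_tq+b\,\p_xq=\p_xq^1+q^2+\p_zq^3$. Then, for $0<\rho\leq1\leq\Lambda$,
$$
\|P_{>\Lambda}q\|_{L^2(\mathbb T\times\mathbb R;H^{-1})}\lesssim(M\rho)^{\frac12}\|q\|_{L^2}+\rho^{-1}\|q^1\|_{L^2}+\rho^{-2}\Lambda^{-1}\|(q^2,q^3)\|_{L^2}.
$$
\end{lemma}

\begin{proof}
Take the Fourier transform in $(x,t)$, with dual variables $(k,\tau)$, and set $\xi=b(z)+\tau/k$. The equation gives
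$$
\hat q=\frac{\rho^2}{\xi^2+\rho^2}\hat q+\frac{\xi}{\xi^2+\rho^2}\Big(\hat q^1+\frac{\hat q^2+\p_z\hat q^3}{ik}\Big).
$$
By (\ref{sub}), the $L^1_z$ norm of the first term is $\lesssim(M\rho)^{1/2}\|\hat q\|_{L^2_z}$. The multiplier in the second term is bounded by $\rho^{-1}$, and its $z$-derivative by $\rho^{-2}$. Plancherel's theorem finishes the proof.
\end{proof}

The next lemma is the counterpart along a single curve. As in Glassey--Strauss \cite{GS}, one expresses $\p_x$ through the derivatives along two different directions.

\begin{lemma}[Averaging along a curve]\label{curve}
Let $I$ be a time interval of length at most $\ell\leq1$, and let $t_0\in I$. Let $b(x,z,t)$ be Lipschitz in $x$ and $C^{1/2}$ in $t$. Let $(X,Z):I\to\mathcal O$ be a Lipschitz curve with $X'\in C^{1/2}$, and let $b(X(t_0),\cdot,t_0)$ be $M$-nondegenerate on $\Sigma$. Suppose that $q,q^2,q^3$ are smooth, that $q=0$ for $z\notin\Sigma$, and that $\p_tq+b\,\p_xq=q^2+\p_zq^3$. Then, for $0<\rho\leq1$,
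$$
\Big|\int_I(K\p_xq)(X(t),Z(t),t)\,dt\Big|\leq C\ell\Big(M\rho+\frac{\ell^{1/2}}\rho\Big)\|\p_xq\|_{L^\infty}+\frac C{\rho^2}\|(q,q^2,q^3)\|_{L^\infty},
$$
where $C$ depends only on the stated seminorms of $b$, $X$ and $Z$.
\end{lemma}

\begin{proof}
Set $\xi(z)=X'(t_0)-b(X(t_0),z,t_0)$. At $x=X(t)$, we have
$$
\xi\,\p_xq=\frac d{dt}\big[q(X(t),z,t)\big]-q^2-\p_zq^3+O(\ell^{1/2}\|\p_xq\|_{L^\infty}).
$$
Write
$$
K(Z(t),z)=K(Z(t),z)\frac{\rho^2}{\xi^2+\rho^2}+m(z,t)\,\xi,\qquad m=K(Z(t),z)\frac{\xi}{\xi^2+\rho^2}.
$$
The first part is estimated by (\ref{sub}). The function $m$ vanishes at $z=0,1$, and satisfies $|m|\leq\rho^{-1}$ and $|\p_tm|+|\p_zm|\leq C\rho^{-2}$. For the second part, insert the identity for $\xi\p_xq$ and integrate by parts in $t$ and $z$.
\end{proof}

\section{An unstable shear flow}\label{sec3}

We fix a small absolute constant $\ve$, and then a number $L_0\geq1$ and a function $g\in C_c^\infty(-L_0,L_0)$ such that
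$$
\|g'-g_0'\|_{L^1(\mathbb R)}\leq\ve,\qquad g_0(\xi)=\frac1{\pi(1+\xi^2)}.
$$
After that, we choose a large integer $J_0$. Constants $C$, and those implied by $\lesssim$, may depend on $T$, $\Theta_*$ and $g$, but not on $J_0$ or on any parameter introduced below. The constants in $O(\ve)$ are absolute. For $J\geq J_0$, set
\begin{gather*}
d_J=e^{-(J!)^6},\qquad\delta_J=d_J^{J^2},\qquad\epsilon_J=d_J^{J^3},\qquad\delta_J'=d_J^{J^4},\qquad\Lambda_J=d_J^{-J^5},\\
\tau_J=2^{J_0-J}T,\qquad R_J=\tau_J^{-1}\log(1/d_{J+2}).
\end{gather*}
Note that $((J+2)!)^6/T\leq R_J\leq e^{CJ^2}$. When working at level $J$, we write $a\la b$ for $a\leq e^{CJ^3}b$. We shall use, without further comment, that each member of the list
$$
e^{-J^3},\quad d_J,\quad\delta_J,\quad\epsilon_J,\quad\delta_J',\quad\Lambda_J^{-1},\quad d_{J+1}
$$
is smaller than any fixed power of the preceding one, if $J_0$ is large.

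The $J$-th layer consists of $n_J=\lfloor8^{-J}/(8L_0d_J)\rfloor$ cells, with centers
$$
z_{J,j}=z_J+8L_0d_Jj,\quad1\leq j\leq n_J,\qquad z_J=\tfrac12+2^{-J}.
$$
Choose $\chi\in C_c^\infty(-4,4)$ with $\chi=1$ on $[-2,2]$. Choose a smooth function $V_*$ which is constant near $0$ and near $1$, and equals $z$ on an open interval containing $\frac12$ and $\supp\Theta_*'$. Define
$$
\Theta_J=\frac{R_J}{n_J}\sum_{j=1}^{n_J}g\Big(\frac{z-z_{J,j}}{d_J}\Big),\qquad V_J=V_*-\sum_{j=1}^{n_J}(z_{J,j}-z_J)\chi\Big(\frac{z-z_{J,j}}{L_0d_J}\Big),
$$
and $\Theta=\Theta_*+\sum_{J\geq J_0}\Theta_J$, extended by constants outside $[0,1]$. All cells of the $J$-th layer see the same values of $V_J$:
\begin{equation}\label{saw}
V_J(z_{J,j}+d_J\xi)=z_J+d_J\xi,\qquad|\xi|\leq2L_0.
\end{equation}
The functions $\Theta_J$ have disjoint supports, and $\|\p_z^j\Theta_J\|_\infty\lesssim8^JR_Jd_J^{1-j}$ for $j\leq2$. For $\beta>1$, the number $\sup_{J\geq J_0}8^JR_J\log^{-\beta}(1/d_J)$ is finite and tends to zero as $J_0\to\infty$. Therefore $\Theta-\Theta_*$ belongs to $LL^\beta$, with small norm. Separating the layers up to $J+2$ from the others, we also get
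\begin{equation}\label{mod}
|\Theta(z)-\Theta(z')|\la|z-z'|+d_{J+3}.
\end{equation}

Next, define the times $t_{J+1}<r_J<s_J<t_J$ by
$$
t_J=\sum_{I\geq J}(\tau_I+2d_I^I),\qquad r_J=t_{J+1}+\epsilon_J,\qquad s_J=t_{J+1}+2d_J^J=t_J-\tau_J,
$$
and put $r_{J_0-1}=t_{J_0}\in(T,3T)$. We set $V(z,0)=0$ and
$$
V(z,t)=\delta_JV_J(z)\quad\mbox{for }t\in[s_J,t_J].
$$
On $[t_{J+1},r_J]$, we let $V$ pass from $\delta_{J+1}V_{J+1}$ to $\delta_J'V_J$, and on $[r_J,s_J]$ from $\delta_J'V_J$ to $\delta_JV_J$. In both cases we take convex combinations, whose weight is a rescaling of a fixed smooth step function. Every derivative of $V$ is bounded on $[t_{J+1},t_J]$ by $d_J$ for large $J$. Hence $V$ and
$$
f^1:=\p_tV-\p_z^2V
$$
are smooth up to $t=0$, and small in any given $C^m$ if $J_0$ is large. Moreover,
\begin{equation}\label{Vsmall}
\|\p_z^jV(t)\|_\infty\lesssim\delta_Jd_J^{-j},\qquad t\leq t_J,\quad j\leq2.
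\end{equation}
Let $\mathcal S=\supp\Theta_*'\cup\bigcup_I\supp\Theta_I$, and let $\Sigma_J$ be the $d_J$-neighborhood of $\mathcal S$. It consists of at most $1/d_J$ intervals, and
\begin{equation}\label{shear}
\p_zV\geq\delta_J'\quad\mbox{on }\Sigma_J\times[r_J,r_{J-1}].
\end{equation}

Until the passage to the limit at the end of section \ref{sec4}, we fix $N>J_0$ and $\nu\geq1$, and we let $\Theta$ stand for the smooth profile $\Theta_*+\sum_{J_0\leq J\leq N}\Theta_J$. All estimates will be uniform in $N$ and $\nu$. The parameter $\nu$ is needed only for Theorem \ref{thm2}.

As we shall see in section \ref{sec4}, the $k$-th Fourier mode $U=(\eta,w)$ of a perturbation of the temperature and the vertical velocity, $k\geq1$, solves
\begin{equation}\label{lin}
\p_t\eta+ikV\eta+\Theta'w=h_1,\qquad\p_tw+\mathcal Aw=\nu k^2K\eta+h_2,
\end{equation}
where
$$
\mathcal Aw=\nu k^2w-\p_z^2w+ik\big(Vw+2K\p_z(w\p_zV)\big).
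$$
We measure $U$ and $h=(h_1,h_2)$ in the norm $\|\cdot\|$ of $H^{-1}\times H_0^1$, and begin with a rough bound. It also holds when $V$ is replaced by zero.

\begin{proposition}[Rough linear estimate]\label{rough}
Let $\Theta=\Theta^\flat+\Theta^\sharp$ be any smooth splitting, and let $Q=1+k\int_s^t\|V\|_{C^1}$. Then the solutions of (\ref{lin}) satisfy
$$
\|U(t)\|\lesssim Q\exp\big(C(t-s)(\|\p_z\Theta^\flat\|_\infty+Q\|\Theta^\sharp\|_\infty)\big)\Big(\|U(s)\|+\int_s^t\|h\|\Big).
$$
\end{proposition}

\begin{proof}
The last term of $\mathcal A$ has norm $\lesssim k\|V\|_{C^1}$ on $H_0^1$, and $\|V\|_{C^1}$ is small. So the $H^1_0$ energy estimate gives
\begin{equation}\label{wen}
\|w(t)\|_{H_0^1}\leq\|w(s)\|_{H^1_0}+2\sup_{[s,t]}\|\eta\|_{H^{-1}}+\int_s^t\|h_2\|_{H_0^1}.
\end{equation}
Multiplication by $e^{-ik\int V}$ has norm $\lesssim Q$ on $H^{-1}$. An integration by parts shows that
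$\|e^{-ik\int V}\Theta'w\|_{H^{-1}}\lesssim(\|\p_z\Theta^\flat\|_\infty+Q\|\Theta^\sharp\|_\infty)\|w\|_{H_0^1}$.
Now apply Duhamel's formula to $\eta$, and then the Gronwall inequality.
\end{proof}

We turn to the case $V=\delta_JV_J$, with $J_0\leq J\leq N$. Put
$$
\kappa=\frac{k\delta_Jd_J}{R_J},\qquad\mu_\pm(\kappa)=-\kappa\pm\tfrac12e^{-i\pi/4}\sqrt\kappa,\qquad\mathcal B_J=\big\{k\geq1:\re\mu_+(\kappa)\geq\tfrac1{128}\big\}.
$$
The maximum of $\re\mu_+$ is $\frac1{32}$. For $k\in\mathcal B_J$, the number $\kappa$ lies in a fixed compact subset of $(0,\infty)$, so that $\delta_J^{-1}\leq k\leq\delta_J^{-2}$. In particular, the bands $\mathcal B_J$ are disjoint.

\begin{proposition}[Unstable modes]\label{spec}
Let $V=\delta_JV_J$. For each $k\in\mathcal B_J$, there are $\lambda_k\in\mathbb C$, $W_k,\varphi_k\in H_0^1$ and a linear functional $\Pi_k$ with the following properties.

(i) We have $W_k=K(\cdot,\frac12)+O(\ve)$ in $H_0^1$, and $\lambda_k=R_J\mu_k-ik\delta_Jz_J$, with $\mu_k=\mu_+(\kappa)+O(\ve)$. If $k,k'\in\mathcal B_J$ and $|k-k'|\leq1/d_J$, then $|\mu_k-\mu_{k'}|\leq\delta_J^{1/2}$.

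(ii) For every $k\geq1$, the solutions of (\ref{lin}) with $h=0$ satisfy
$$
\|w(t)-e^{\lambda_kt}\Pi_k(U(0))W_k\|_{H_0^1}\lesssim k^Ce^{R_Jt/100}\|U(0)\|,\qquad0\leq t\leq T,
$$
where the second term on the left is omitted if $k\notin\mathcal B_J$.

(iii) We have $|\Pi_k(\eta,w)-\langle\eta,\varphi_k\rangle|\la k^{-2}\|w\|_{H_0^1}$, as well as
$$
\|\varphi_k\|_{H_0^1}\la d_J^{-2},\qquad\|\varphi_k'\|_{L^2(\supp\Theta_{J+1})}\la d_J.
$$

(iv) We have $-\Theta'\varphi_k=\alpha_k(\psi_k^\flat+\psi_k^\sharp)$, where $|\alpha_k|$ is comparable to $R_J$, the function $\psi_k^\flat$ is supported in $\supp\Theta_J$, and
$$
\|\psi_k^\flat\|_{L^1}\lesssim1,\qquad\int_0^1\psi_k^\flat\,dz=1+O(\ve),\qquad\|\psi_k^\sharp\|_{H^{-1}}\lesssim R_J^{-1}.
$$
\end{proposition}

\begin{proof}
We drop the index $J$ from $R,\delta,d$. Write $\lambda=R\mu-ik\delta z_J$, with $\re\mu\geq\frac1{400}$. By a Neumann series, $\|(\lambda+\mathcal A)^{-1}\|\leq2/(|\lambda|+\nu k^2)$ on $H_0^1$. Thus $\mathcal M=\nu k^2(\lambda+\mathcal A)^{-1}K$ has norm at most $2$ from $H^{-1}$ to $H_0^1$. Expanding in a sine series, and using $\sum_jj^{-2}\min\{1,(k+j^2)^2k^{-4}\}\lesssim k^{-1}$, we find
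\begin{equation}\label{MK}
\|(\mathcal M-K)q\|_{H_0^1}\lesssim k^{-1/2}\|q\|_{L^1},\qquad|\lambda|\leq k.
\end{equation}
This remains true for measures $q$, and, when $V=0$, for all $\lambda$ with $\re\lambda\geq0$ and $|\lambda|\leq k$. The Laplace transform of $w$ solves $\hat w=\mathcal T\hat w+\mathcal G$, where
$$
\mathcal Tw=-\mathcal M\frac{\Theta'w}{\lambda+ikV},\qquad\mathcal G=\mathcal M\frac{\eta(0)}{\lambda+ikV}+(\lambda+\mathcal A)^{-1}w(0).
$$

We first show that $\mathcal T$ is close to an operator of rank one. On the support of $(\Theta-\Theta_J)'$, we have $V=\delta z$. Integrating by parts, and using $\int_{\mathbb R}k\delta|\lambda+ik\delta z|^{-2}dz=\pi/\re\lambda$, we get
\begin{equation}\label{other}
\Big\|\frac{(\Theta-\Theta_J)'w}{\lambda+ikV}\Big\|_{H^{-1}}\lesssim R^{-1}\|w\|_{H_0^1}.
\end{equation}
On each cell of the $J$-th layer, (\ref{saw}) gives $\Theta_J'(\lambda+ikV)^{-1}dz=n_J^{-1}g'(\xi)(\mu+i\kappa\xi)^{-1}d\xi$. By residues,
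\begin{equation}\label{rho}
-\int_{\mathbb R}\frac{g_0'(\xi)}{\mu+i\kappa\xi}\,d\xi=-\frac{i\kappa}{(\mu+\kappa)^2}=:\varrho(\mu).
\end{equation}
Let $\mathsf e$ be the Dirac mass at $\frac12$. Since the layer lies within $2^{1-J}$ of $\frac12$, it follows that
$\mathcal Tw=\varrho\,w(\frac12)\mathcal M\mathsf e+O(\ve)\|w\|_{H_0^1}$.
Here $\mathcal M$ may be replaced by $K$. Indeed, if $\kappa<d$, then $|\varrho|\lesssim d$. If $\kappa\geq d$, then $k\geq1/\delta$, and either (\ref{MK}) applies, or $|\lambda|>k$ and $|\varrho|\leq1/|\mu|\leq2R\delta$. We conclude that, for all $k\geq1$,
$$
\mathcal T=\varrho\,K\mathsf e\otimes\mathsf e+\mathcal E,\qquad\|\mathcal E\|=O(\ve),
$$
with $\mathcal E$ holomorphic in $\mu$. Setting $W=(I-\mathcal E)^{-1}K\mathsf e$ and $\psi=\mathsf e\circ(I-\mathcal E)^{-1}$, we obtain
$$
(I-\mathcal T)^{-1}=(I-\mathcal E)^{-1}+\frac\varrho{D_k}W\otimes\psi,
$$
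where, since $K(\frac12,\frac12)=\frac14$,
$$
D_k(\mu)=1-\varrho\,W(\tfrac12)=\frac{(\mu-\mu_+)(\mu-\mu_-)}{(\mu+\kappa)^2}+O(\ve).
$$

The last fraction equals $1-\varrho/4$. Its modulus is at least $c\min\{1,|\mu-\mu_+|\}$, with $c>0$ absolute, because $|\varrho|\geq2$ only on a compact set of $(\mu,\kappa)$ with $\kappa>0$. So, for $k\notin\mathcal B_J$, the operator $(I-\mathcal T)^{-1}$ is uniformly bounded on $\re\mu\geq\frac1{100}$. For $k\in\mathcal B_J$, Rouch\'e's theorem shows that $D_k$ has exactly one zero $\mu_k$ in $\re\mu\geq\frac1{256}$. It satisfies $\mu_k=\mu_++O(\ve)$, and $|D_k'(\mu_k)|$ is comparable to $1$. Let $W_k,\psi_k$ be the values of $W,\psi$ at $\mu_k$, and set
$$
\alpha_k=R\varrho(\mu_k)/D_k'(\mu_k),\qquad\Pi_k(U(0))=\alpha_k\langle\psi_k,\mathcal G(\lambda_k)\rangle.
$$
Then $\mathcal TW_k=W_k$ and $\psi_k\circ\mathcal T=\psi_k$ at $\lambda=\lambda_k$, and $(I-\mathcal T)^{-1}-\alpha_k(\lambda-\lambda_k)^{-1}W_k\otimes\psi_k$ is uniformly bounded on $\re\mu\geq\frac1{256}$. Regarding $k$ as a real variable in the band, we have $\|\p_k\mathcal T\|+|\p_k\varrho|\la\delta d^{-3}$ at fixed $\mu$, by (\ref{Vsmall}). The same bound follows for $\p_kD_k$, and (i) is proved.

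Since $\|e^{-ikVt}\eta(0)\|_{H^{-1}}\lesssim(1+kt)\|\eta(0)\|_{H^{-1}}$, the function $\mathcal G$ belongs to the Hardy space of the half-plane $\re\lambda>R/400$, with norm $\lesssim k\|U(0)\|$. Let $(\tilde\eta,\tilde w)$ be obtained from $U$ by subtracting, when $k\in\mathcal B_J$, the solution
$$
e^{\lambda_kt}\Pi_k(U(0))\big(-\Theta'W_k/(\lambda_k+ikV),\,W_k\big).
$$
By the above bounds and the Paley--Wiener theorem, $\|e^{-Rt/100}\tilde w\|_{L^2(0,\infty;H_0^1)}\lesssim k^C\|U(0)\|$. Duhamel's formula for $\tilde\eta$, followed by (\ref{wen}), gives (ii).

Finally, let $\Psi=\psi_k\circ\mathcal M\in H_0^1$, at $\lambda=\lambda_k$, so that $\|\Psi\|_{H_0^1}\lesssim1$. Define $\varphi_k=\alpha_k\Psi/(\lambda_k+ikV)$. Note that
\begin{equation}\label{nonres}
|\lambda_k+ikV|=R\Big|\mu_k+i\kappa\frac{z-z_J}d\Big|\gtrsim\frac{2^{-J}R}d\quad\mbox{within distance $d$ of }\mathcal S\setminus\supp\Theta_J.
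\end{equation}
We have $k|V'|\lesssim R/d$ on this set, and $k|V'|\lesssim R/d^2$ everywhere. This gives (iii). The identity $\psi_k\circ\mathcal T=\psi_k$ reads $-\Theta'\varphi_k=\alpha_k\psi_k$. Take $\psi_k^\flat=-\Theta_J'\Psi/(\lambda_k+ikV)$. Then (iv) follows from (\ref{other}) and from $\psi_k=\mathsf e+O(\ve)$, tested against a fixed cutoff equal to $1$ near $\frac12$.
\end{proof}

Let $\sigma_J=\max_{k\in\mathcal B_J}\re\lambda_k$, and let $k_J$ be a maximizer. Then $0.03R_J\leq\sigma_J\leq0.04R_J$. The waves grown in the $J$-th layer will have their frequencies in the sets
$$
\mathcal F_{J_0}=\{k_{J_0}\},\qquad\mathcal F_J=\{k_J\}\cup(k_J+\mathcal F_{J-1}),\quad J>J_0.
$$
Each $\mathcal F_J$ has at most $J$ elements, all within $1/d_J$ of $k_J$. By Proposition \ref{spec}(i), $\mathcal F_J\subset\mathcal B_J$ and $e^{(\sigma_J-\re\lambda_k)\tau_J}\leq2$ for $k\in\mathcal F_J$. For $p,q\in\mathcal F_J$, set
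$$
Y_p=\frac{W_p}{\lambda_p+ip\delta_JV_J},\qquad\gamma_{pq}=\lambda_p+\overline{\lambda_q},\qquad m_{pq}=-\Theta_J'\big(W_p\overline{Y_q}+\overline{W_q}Y_p\big).
$$
Thus $Y_p$ is the vertical displacement in the mode $p$, and $m_{pq}$ is the heat flux produced by two modes. We now show that this flux excites the next layer.

\begin{proposition}[Coupling of consecutive layers]\label{couple}
Let $J_0<J\leq N$, $p,q\in\mathcal F_J$ and $k=p-q\geq1$. There is $U_{pq}=(\eta_{pq},w_{pq})$, with $\|U_{pq}\|\leq1$, such that $e^{\gamma_{pq}t}U_{pq}$ solves (\ref{lin}) with $V=0$ and $h=(-e^{\gamma_{pq}t}\p_zm_{pq},0)$. If $q=k_J$, so that $k\in\mathcal F_{J-1}$, then
$$
\Gamma_k:=\langle\eta_{pq},\varphi_k\rangle\quad\mbox{satisfies}\quad|\Gamma_k|\geq R_J^{-2}.
$$
\end{proposition}

\begin{proof}
We drop the indices $p,q$. We have $|\gamma-2\sigma_J|\leq1$ and $\|m\|_{L^2}\lesssim8^{J/2}$. With $\mathcal M$ taken at $V=0$ and $\lambda=\gamma$, the equations are
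$$
\gamma\eta=-\p_zm-\Theta'w,\qquad w=\mathcal M\eta.
$$
Since $\|\Theta'w\|_{H^{-1}}\lesssim\|w\|_{H_0^1}$, they are solved by a Neumann series. We get $\|U\|\lesssim8^{J/2}/R_J$ and
$\|w+\gamma^{-1}\mathcal M\p_zm\|_{H_0^1}\lesssim8^{J/2}|\gamma|^{-2}$.

Now let $q=k_J$. By Proposition \ref{spec}(iv) at level $J-1$,
$$
\gamma\Gamma_k=\int_0^1m\varphi_k'\,dz+\alpha_k\langle\psi_k^\flat+\psi_k^\sharp,w\rangle.
$$
The integral is $\la d_{J-1}$, by Proposition \ref{spec}(iii). The operator $\mathcal M$ is symmetric, and $|\gamma|\leq k$. Using (\ref{MK}), and the smallness of $8^{J/2}/R_{J-1}$, we find
$$
\frac{\gamma^2\Gamma_k}{\alpha_k}=\int_0^1m\,\p_zK\psi_k^\flat\,dz+O(\ve).
$$
The $J$-th layer lies below the support of $\psi_k^\flat$. Hence, on that layer, $\p_zK\psi_k^\flat$ is the constant $\int(1-z')\psi_k^\flat dz'=\frac12+O(\ve)$. Also $W_p,W_q=\frac14+O(\ve)$ there. By (\ref{rho}) and $\varrho(\mu_+)=4$, we get $\int m\,dz=\frac12+O(\ve)$. So $\Gamma_k=\alpha_k\gamma^{-2}(\frac14+O(\ve))$, and the bound follows.
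\end{proof}

We can now fix the amplitudes. Set $A_{J_0}=d_{J_0+1}$ and $A_{J+1}^2=A_Je^{-\sigma_J\tau_J}$. Since $e^{-R_J\tau_J}=d_{J+2}$, induction gives
\begin{equation}\label{amp}
d_{J+1}\leq A_J\leq d_{J+1}^{1/100},\qquad J_0\leq J\leq N+1.
\end{equation}
Define coefficients $c_k$, for $k\in\mathcal F_J$ and $J\leq N$, recursively by
\begin{equation}\label{ck}
c_{k_J}=A_J,\qquad c_{k_J+k}=\frac{c_ke^{-\lambda_k\tau_{J-1}}}{\Gamma_kA_J},\quad k\in\mathcal F_{J-1},
\end{equation}
and put $c_k=0$ for all other $k$. For $k\in\mathcal F_J$, we have $|c_k|\leq A_J\prod_{J_0\leq I\leq J}2R_I^2\la A_J$. The expected vertical velocity and displacement on $[s_J,t_J]$ are
$$
(w^J,\zeta^J)=2\re\sum_{k\in\mathcal F_J}c_ke^{\lambda_k(t-t_J)+ikx}(W_k,Y_k).
$$

\section{Non-uniqueness of solutions}\label{sec4}

Let $\Delta_\nu=\nu\p_x^2+\p_z^2$, and consider on $\mathcal O$ the system
\begin{equation}\label{2d}
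\begin{aligned}
&\p_tb+b\p_xb+w\p_zb-\Delta_\nu b+\nu\p_xp=f^1,\qquad\p_zp=\theta,\\
&\p_t\theta+b\p_x\theta+w\p_z\theta=0,\qquad\p_xb+\p_zw=0.
\end{aligned}
\end{equation}
If $\nu=n^2$, then any solution of (\ref{2d}) gives the solution
\begin{equation}\label{scale}
(v^1,v^2,w,\theta)(x,y,z,t)=(b/n,0,w,\theta)(nx,z,t)
\end{equation}
of (\ref{pe1})--(\ref{pe3}), with force $f/n$. In the a priori estimates below, $v$ denotes the scalar perturbation $b-V$. We use as unknowns its vorticity $\omega$ and the vertical displacement $\zeta$ of the fluid particles.

Let $\mathcal J$ be a de la Vall\'ee Poussin mean in $x$ which is the identity on the frequencies $|k|\leq\Lambda_N$. Its kernel has $L^1$ norm at most $3$. We regularize (\ref{2d}) as follows:
\begin{align}
&\p_t\omega+b\p_x\omega+w\p_z\omega+w\p_z^2V-\Delta_\nu\omega=-\nu\p_x\eta,\qquad\omega|_{z=0,1}=0,\label{r1}\\
&\p_t\zeta+b\p_x\zeta+w\p_z\zeta=w,\label{r2}\\
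&(v,w)=\mathcal J(-\p_zK\omega,\p_xK\omega),\quad b=V+v,\quad\theta=\Theta(z-\zeta),\quad\eta=\theta-\Theta.\label{r3}
\end{align}
The field $(b,w)$ is divergence free and transports $z-\zeta$. Hence it transports $\theta$, that is,
\begin{equation}\label{eta}
\p_t\eta+\p_x(b\eta)+\p_z(w\theta)-\Theta\p_zw=0.
\end{equation}
We start at time $t_{N+1}$. Fix $\chi_0\in C_c^\infty(0,1)$ equal to $1$ near $\{\frac12\}\cup\supp\Theta_*'$, and take
\begin{equation}\label{seed}
\zeta=\zeta^{\rm in}:=2\chi_0(z)\re\sum_{k\in\mathcal F_N}\beta_ke^{ikx},\qquad\beta_k=\frac{c_ke^{-\lambda_k\tau_N}}{\langle-\Theta',\varphi_k\rangle},\qquad\omega=\p_x^{-1}(\eta-\eta_0).
\end{equation}
Here $\eta_0$ is the mean of $\eta$ in $x$, and $\omega$ has zero mean in $x$. By Proposition \ref{spec}(iv), the denominator is $\alpha_k(1+O(\ve))$, so $|\beta_k|\leq e^{CN^3}A_{N+1}^2$.

Reflect $\omega,\zeta,w,\eta$ oddly and $b$ evenly across the walls. Then (\ref{r1})--(\ref{r3}) becomes a periodic parabolic-transport system, whose velocity is one derivative smoother than $\omega$. By the usual energy method, it has a local smooth solution, which persists as long as $\|\omega\|_\infty$ and $\|\nabla\zeta\|_\infty$ remain bounded.

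Let $\mathcal C$ be the Banach algebra of bounded functions which are $C^{1/2}$ in $x$, uniformly in $z$. In Propositions \ref{vel}--\ref{transfer}, we work on an interval $[t_{N+1},t_*]$, with $t_*\leq t_{J_0}$, on which
\begin{equation}\label{boot}
\|\nabla\zeta\|_\infty\leq1,\quad\|\omega\|_{\mathcal C}\leq1,\quad\mbox{and}\quad\|\zeta(t)\|_2\leq A_J^{1/2}\ \mbox{ for }t\leq r_{J-1},\ J_0\leq J\leq N+1.
\end{equation}
These inequalities are strict at $t_{N+1}$, and we shall improve each of them. Introduce
$$
F=\p_zK(\p_x\omega-\eta),\qquad H(t)=\sup_{t_{N+1}\leq s\leq t}\|\eta(s)\|_2.
$$
The function $F$ is the analogue of the effective viscous flux in \cite{LT}, and
\begin{equation}\label{wF}
w=\mathcal J\Big(K\eta+\int_0^zF\,dz'\Big).
\end{equation}

\begin{proposition}[Estimates of the velocity]\label{vel}
For all $\Lambda\geq1$, we have
\begin{gather}
\|(\p_zw,\omega)\|_2\lesssim H,\qquad\|P_{>\Lambda}F\|_2\lesssim H/\Lambda,\qquad\|v\|_2\lesssim\|\p_zw\|_2+H^2,\label{v1}\\
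\|(v,\omega)(t)\|_2\lesssim\sup_{s\leq t}\|P_{\leq\Lambda}\eta(s)\|_2+(\Lambda^{-1}+d_J)H(t),\qquad t\leq t_J,\label{v2}\\
\|(\zeta,\p_xF)(t)\|_\infty+\|(\eta,\omega,F,v,\nabla v,w)(t)\|_{\mathcal C}\lesssim A_J^{1/15},\qquad t\leq r_{J-1}.\label{v3}
\end{gather}
Moreover, $v$ and $w$ are uniformly $C^{1/2}$ in time.
\end{proposition}

\begin{proof}
Set $G=-\p_zK\p_x\omega=-F-\p_zK\eta$, so that $\p_x\omega=\p_zG$ and $\p_zw=-\mathcal JG$. The advection terms in (\ref{r1}) equal
$$
\mathcal N_0=\p_z(bG+w\omega)-G\p_zb-\omega\p_zw+w\p_z^2V.
$$
In the equation for $\p_x\omega-\eta$, the terms $\nu\p_x^2\eta$ cancel. Thus
$$
(\p_t-\Delta_\nu)F=-\p_x\p_zK\mathcal N_0-\p_zK\p_t\eta-\p_z\eta=\p_xS_1+S_2-\p_z\eta.
$$
By (\ref{eta}) and (\ref{boot}), we have $\|(S_1,S_2)\|_Y\lesssim\|\eta\|_Y+\|F\|_Y$ for $Y=L^2$ and for $Y=\mathcal C$. The initial value $F=-\p_zK\eta_0$ is independent of $x$. Uniformly in $\nu\geq1$, the heat semigroup satisfies
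\begin{gather*}
\|\nabla e^{t\Delta_\nu}\|_{Y\to Y}\lesssim t^{-\frac12},\qquad\|\p_x\nabla e^{t\Delta_\nu}\|_{\mathcal C\to L^\infty}\lesssim t^{-\frac34},\\
\|P_{>\Lambda}\nabla e^{t\Delta_\nu}\|_{L^2\to L^2}\lesssim t^{-\frac12}e^{-\Lambda^2t/2}.
\end{gather*}
Duhamel's formula and the singular Gronwall inequality now give
$$
\|F\|_Y\lesssim\sup_{s\leq t}\|\eta\|_Y,\qquad\|\p_xF\|_\infty\lesssim\sup_{s\leq t}\|\eta\|_{\mathcal C},\qquad\|P_{>\Lambda}F\|_2\lesssim H/\Lambda.
$$
In particular, $\|\p_zw\|_Y\lesssim\sup_{s\leq t}\|\eta\|_Y$.

We treat (\ref{r1}) in the same way, writing the transport terms as $\p_x(b\omega)+\p_z(w\omega)$. The integral $\int_0^\infty\nu\|\p_xe^{\nu s\p_x^2}\|_{Y\to Y}ds$ is bounded, and on $P_{>\Lambda}L^2$ it is $\lesssim1/\Lambda$. This gives $\|\omega\|_Y\lesssim\sup_{s\leq t}\|\eta\|_Y$ and, by (\ref{Vsmall}), also (\ref{v2}). The mean $\omega_0$ solves $(\p_t-\p_z^2)\omega_0=-\p_z(w\omega)_0$ with zero data, so $\|\omega_0\|_2\lesssim H^2$. Together with $\p_xv=-\p_zw$, this completes (\ref{v1}).

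For $t\leq r_{J-1}$, interpolation in (\ref{boot}) gives $\|\zeta\|_\infty\lesssim A_J^{1/4}$. Since $\Theta$ is bounded in $C^{4/5}$, we get $\|\eta\|_\infty\lesssim A_J^{1/5}$ and $\|\eta\|_{C^{3/4}}\lesssim1$. Hence $\|\eta\|_{\mathcal C}\lesssim A_J^{1/15}$, and (\ref{v3}) follows. Finally, $\zeta$ is Lipschitz in time by (\ref{r2}), while $F$ and $\omega_0$ are $C^{1/2}$ in time by Duhamel's formula. The last assertion therefore follows from (\ref{wF}).
\end{proof}

By (\ref{amp}) and (\ref{v3}), for $t\in[r_J,r_{J-1}]$ we have $|\zeta|<d_J$ and $|\p_zv|\leq\delta_J'/2$. In view of (\ref{shear}), at these times
\begin{equation}\label{nondeg}
\eta=0\mbox{ for }z\notin\Sigma_J,\quad\mbox{and $V$, $b$ are $M_J$-nondegenerate on $\Sigma_J$},\quad M_J=\frac4{d_J\delta_J'}.
\end{equation}
We have no uniform bound on $\p_xw$. Nevertheless, the flow is uniformly Lipschitz.

\begin{proposition}[Lipschitz bound of the flow]\label{lip}
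The flow $\Phi_t$ of $(b,w)$, starting at $t_{N+1}$, satisfies $\|\nabla\Phi_t^{\pm1}-I\|_\infty\leq\frac14$. Moreover, $\|\nabla\zeta\|_\infty\leq\frac12$.
\end{proposition}

\begin{proof}
Let $(X,Z)$ be a trajectory. We claim that $a(t)=\int_{t_{N+1}}^t\p_xw(X,Z,s)ds$ is uniformly small if $J_0$ is large. The contribution of $F$ in (\ref{wF}) is small by (\ref{v3}). Since $\mathcal J$ is a convolution, it remains to estimate the integral of $K\p_x\eta$ along horizontal translates of the trajectory.

On a subinterval of $[r_J,r_{J-1}]$, write $\p_x\eta=\sum_{I\geq J}\p_xq^{(I)}$, where
$$
q^{(J)}=\Theta^\flat(z-\zeta)-\Theta^\flat(z),\qquad q^{(I)}=\Theta_I(z-\zeta),\quad J<I\leq N,
$$
and $\Theta^\flat=\Theta-\sum_{J<I\leq N}\Theta_I$. Each $q=q^{(I)}$ vanishes for $z\notin\Sigma_J$, and $|\p_xq|\leq e^{CI^3}$. It solves the equation of Lemma \ref{curve} with $q^3=-wq$ and $q^2=q\p_zw$, except that $q^2$ has the additional term $-w\p_z\Theta^\flat$ when $I=J$. By (\ref{amp}) and (\ref{v3}),
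$$
\|(q,q^2,q^3)\|_\infty\leq\varsigma:=d_{I'}^{1/2000},\qquad I'=\max\{I,J+1\}.
$$
Apply Lemma \ref{curve} with $\rho=\varsigma^{1/8}$, on consecutive intervals of length $\ell=\varsigma^{1/2}$. The contribution of $q^{(I)}$ is then at most $e^{CI^3}M_J\varsigma^{1/8}\leq\varsigma^{1/16}$. Summation over $I$ and $J$ proves the claim.

A tangent vector $(\xi_1,\xi_2)$ along the trajectory satisfies
$$
\xi_1'=\xi_1\p_xv+\xi_2\p_zb,\qquad(\xi_2-a\xi_1)'=\xi_2\p_zw-a\xi_1'.
$$
This is a linear system for $(\xi_1,\xi_2-a\xi_1)$ with uniformly small coefficients. So $\nabla\Phi_t-I$ is as small as we wish. The bound on $\nabla\zeta$ follows from $z-\zeta=(z-\zeta^{\rm in})\circ\Phi_t^{-1}$.
\end{proof}

The next estimate is what makes the waves of the earlier stages harmless.

\begin{proposition}[High frequencies]\label{high}
For $J_0\leq J\leq N$ and $r_J\leq t\leq t_J$, we have
$$
\int_{r_J}^t\|P_{>\Lambda_J}\p_zw\|_2\,ds\leq\Lambda_J^{-1/20}H(t).
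$$
\end{proposition}

\begin{proof}
Let $\Lambda=\Lambda_J$, $\ell=\Lambda^{-1/2}$ and $\rho=\Lambda^{-1/8}$. By (\ref{wF}) and (\ref{v1}), it suffices to estimate the time integral of $\|P_{>\Lambda}\eta\|_{L^2(\mathbb T;H^{-1})}$. The times within $\ell$ of the endpoints contribute $\lesssim\ell H(t)$. Cover the remaining times by a partition of unity consisting of $\lesssim1/\ell$ functions $\phi$, each supported in a subinterval of $[r_J,t]$ of length $\ell$, with $|\phi'|\lesssim1/\ell$. Let $V^0$ be the value of $V$ at some time in $\supp\phi$. By (\ref{eta}), the function $q=\phi\eta$ solves
$$
\p_tq+V^0\p_xq=\p_x\big((V^0-b)q\big)+\phi'\eta+\phi\Theta\p_zw-\p_z(\phi w\theta),
$$
and $|V^0-b|\lesssim\ell$ on its support. By Lemma \ref{avg}, (\ref{nondeg}) and the Cauchy--Schwarz inequality, each $\phi$ contributes at most
$$
C\ell H(t)\big((M_J\rho)^{1/2}+\ell\rho^{-1}+\rho^{-2}\Lambda^{-1}\ell^{-1}\big)\lesssim\ell\Lambda^{-1/18}H(t).
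$$
Summation gives the result.
\end{proof}

We now follow the cascade. For $1\leq k\leq\Lambda_N$, let $U_k=(\eta_k,w_k)$. Apply $ikK$ to the $k$-th mode of (\ref{r1}), and use $ik\omega_k=-w_k''$ and $-Vw''+V''w=-(Vw)''+2(V'w)'$. One finds that $U_k$ solves (\ref{lin}), with
$$
h_1=-\p_z(w\eta)_k-ik(v\eta)_k,\qquad h_2=k^2K(v\omega)_k-ikK\p_z(w\omega)_k.
$$
Note that $\|(wq)_k\|_{L^2}\lesssim\|\p_zw\|_2\|q\|_2$ and $L^1\subset H^{-1}$. So, by (\ref{v1}),
\begin{gather}
\|h\|\lesssim k^2\mathcal N,\qquad\mathcal N:=(\|\p_zw\|_2+H^2)H\lesssim H^2,\label{h1}\\
\|h+(\p_z(w\eta)_k,0)\|\lesssim k^2H\|(v,\omega)\|_2.\label{h2}
\end{gather}

We say that \emph{the $J$-th layer is seeded} if $t_*\geq t_{J+1}$ and the following two conditions hold, with $B=A_{J+1}$. First,
\begin{equation}\label{P1}
\|\zeta^{\rm in}\|_2+\int_{t_{N+1}}^{t_{J+1}}\|\p_zw\|_2\,dt\leq B/d_J.
\end{equation}
Second, there are $U_k^*=(\eta_k^*,w_k^*)$, for $1\leq k\leq\Lambda_J$, such that
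\begin{gather}
\|U_k(t_{J+1})-U_k^*\|\leq d_{J+1}^{1/2}B^2,\qquad\|U_k^*\|\leq B^2/d_J,\label{P2}\\
U_k^*=0\mbox{ for }k\in\mathcal B_J\setminus\mathcal F_J,\qquad\langle\eta_k^*,\varphi_k\rangle=c_ke^{-\lambda_k\tau_J}\mbox{ for }k\in\mathcal F_J.\label{P3}
\end{gather}
The $N$-th layer is seeded by (\ref{seed}). Indeed, take $U_k^*=-\beta_k(\Theta',K\Theta')$ for $k\in\mathcal F_N$, and zero otherwise. By Taylor's formula, the error in (\ref{P2}) is at most $e^{CN^3}B^4/d_N$.

\begin{proposition}[Growth in one layer]\label{growth}
Suppose that the $J$-th layer is seeded. Then $\|\zeta\|_2\lesssim A_{J+1}/d_J$ for $t\leq s_J$, and $\|\zeta\|_2\lesssim A_J/d_J$ for $t\leq t_J$. If $t_*\geq t_J$, then
\begin{gather}
H(s_J)+\int_{t_{N+1}}^{s_J}\|\p_zw\|_2\,dt\leq d_JA_J^2,\label{g1}\\
\int_{s_J}^{t_J}\|\p_z(w-w^J)\|_2\,dt+\sup_{[s_J,t_J]}\|\eta+\Theta_J'\zeta^J\|_2\la d_JA_J.\label{g2}
\end{gather}
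\end{proposition}

\begin{proof}
We drop the index $J$ from $A,d,\delta,\epsilon,\Lambda,\sigma,\tau$. Set $B=A_{J+1}$ and $a(t)=B^2e^{\sigma(t-s_J)_+}$. Then $B^2\leq a\leq A\leq1/\Lambda$ for $t\leq t_J$, and $B\leq d^3A^2$, by (\ref{amp}). We argue by continuity, assuming that
\begin{equation}\label{boot2}
\int_{t_{J+1}}^t\|\p_zw\|_2\,ds\leq\epsilon^{1/2}B+a(t)/d.
\end{equation}
By (\ref{r2}), (\ref{P1}) and (\ref{mod}), this implies
\begin{equation}\label{Hb}
\|\zeta\|_2\lesssim(B+a)/d,\qquad H\la(B+a)/d,\qquad\int_{t_{J+1}}^t\mathcal N\,ds\leq\epsilon^{1/3}a(t).
\end{equation}

We first consider $t_{J+1}\leq t\leq s_J$, an interval of length $2d^J$. Proposition \ref{rough}, with $\Theta^\sharp=\sum_{J<I\leq N}\Theta_I$, together with (\ref{h1}) and (\ref{P2}), gives
\begin{equation}\label{ramp}
\|U_k(t)\|\leq\Lambda^CB^2,\qquad1\leq k\leq\Lambda.
\end{equation}
If $k\in\mathcal B_J$, then $k\|V\|_{C^1}\la d^{-2}$, so that $Q\leq2$. In this case the same proposition gives $\|U_k(t)\|\lesssim\|U_k^*\|+\epsilon^{1/4}B^2$. Integrating the first equation in (\ref{lin}), we obtain
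$$
\|\eta_k(s_J)-\eta_k^*\|_{H^{-1}}\la d^{J-2}\|U_k^*\|+\epsilon^{1/4}B^2.
$$
The band has at most $\delta^{-2}$ elements, and $U_k^*\neq0$ for at most $J$ of them. So Proposition \ref{spec}(iii) and (\ref{P3}) yield
\begin{equation}\label{start}
\sum_{k\in\mathcal B_J}\big|\Pi_k(U_k(s_J))-c_ke^{-\lambda_k\tau}\big|\leq dB^2.
\end{equation}

For $t\geq s_J$, we use Duhamel's formula and Proposition \ref{spec}(ii). We have $|\Pi_k(h)|\leq\delta^{-5}\mathcal N$. Integration by parts and (\ref{Hb}) give
$$
\int_{s_J}^te^{\sigma(t-s)}\mathcal N\,ds\leq(1+\sigma\tau)\epsilon^{1/3}a(t).
$$
By this and (\ref{start}), the sum of the unstable parts differs from $w^J$ by at most $Cda(t)$ in $L^2(\mathbb T;H_0^1)$. Next, $R_J/100\leq\sigma/3$ and $e^{\sigma\tau}\leq B^{-2}$. So, by (\ref{ramp}) and $\mathcal N\lesssim H^2$, the remaining parts of all the modes $k\leq\Lambda$ add up to at most
$$
\Lambda^C\Big(B^2e^{\sigma\tau/3}+\int_{s_J}^te^{\sigma(t-s)/3}(B^2+a(s)^2)\,ds\Big)\lesssim\Lambda^C(B^{4/3}+a(t)^2).
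$$
Since $w$ has zero mean in $x$, we arrive at
$$
\|P_{\leq\Lambda}\p_z(w-w^J)(t)\|_2\lesssim da(t)+B^{5/4},\qquad t\geq s_J.
$$
For $t\leq s_J$, we have $\|P_{\leq\Lambda}\p_zw\|_2\leq B^{5/4}$, by (\ref{ramp}). For the high frequencies, we use (\ref{v1}) on $[t_{J+1},r_J]$ and Proposition \ref{high} afterwards:
$$
\int_{t_{J+1}}^t\|P_{>\Lambda}\p_zw\|_2\,ds\lesssim\epsilon H(t)\la\epsilon(B+a(t))/d.
$$
Altogether, the left side of (\ref{boot2}) is $\la a(t)+\epsilon B/d$, which is less than half of the right side. Therefore (\ref{boot2}) holds up to $\min\{t_J,t_*\}$. This proves the bounds on $\zeta$, as well as (\ref{g1}) and the first part of (\ref{g2}).

It remains to estimate $\eta$. On $[s_J,t_J]$, we have $(\p_t+V\p_x)\zeta^J=w^J$, and so
$$
(\p_t+b\p_x+w\p_z)(\zeta-\zeta^J)=w-w^J-v\p_x\zeta^J-w\p_z\zeta^J.
$$
Since $\|\p_x\zeta^J\|_\infty+\sup_x\|\p_z\zeta^J\|_{L^2(0,1)}\la\delta^{-2}A$, the last two terms have $L^2$ norm $\la\delta^{-2}AH\leq dA$. Hence $\|\zeta-\zeta^J\|_2\la dA$. By (\ref{mod}), we may replace $\eta$ by $\Theta(z-\zeta^J)-\Theta(z)$, with an error $\la dA$. The contribution of $\Theta_J$ to this difference is $-\Theta_J'\zeta^J$, up to an error $\la A^2/d$. The contribution of $\Theta-\Theta_J$ is supported where (\ref{nonres}) holds. There $|\zeta^J|\la dA$, so this contribution is $\la dA$, by (\ref{mod}).
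\end{proof}

\begin{proposition}[Transfer to the next layer]\label{transfer}
If $J>J_0$, the $J$-th layer is seeded and $t_*\geq t_J$, then the $(J-1)$-th layer is seeded.
\end{proposition}

\begin{proof}
Write $A=A_J$ and $d=d_J$. By (\ref{g1}) and (\ref{g2}), both $H(t_J)$ and $\int_{t_{N+1}}^{t_J}\|\p_zw\|_2dt$ are $\la A$. This gives (\ref{P1}) at level $J-1$. For $1\leq k\leq\Lambda_{J-1}$, set
$$
U_k^\circ(t)=\sum_{p,q\in\mathcal F_J,\ p-q=k}c_p\overline{c_q}\,e^{\gamma_{pq}(t-t_J)}U_{pq},\qquad U_k^*=U_k^\circ(t_J).
$$
Then $\|U_k^\circ(t)\|\la A^2$ for $t\leq t_J$. A positive difference $p-q$ with $q\neq k_J$ is at most $1/d_{J-1}$, and so does not belong to $\mathcal B_{J-1}$. Thus (\ref{P3}) at level $J-1$ follows from (\ref{ck}).

We compare $U_k$ with $U_k^\circ$ on $[s_J,t_J]$. At time $s_J$, both are $\la dA^2$, by (\ref{g1}) and (\ref{v1}) for the first one, and since $e^{-\sigma_J\tau_J}\leq d$ for the second. By Proposition \ref{couple}, $U_k^\circ$ solves (\ref{lin}) with the source $(\p_z(\Theta_J'w^J\zeta^J)_k,0)$, up to the terms containing $V$. These terms are $\la k\|V\|_{C^1}A^2\leq dA^2$. By (\ref{g2}),
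$$
\int_{s_J}^{t_J}\|(w\eta+\Theta_J'w^J\zeta^J)_k\|_{L^2(0,1)}\,dt\la dA^2.
$$
Moreover, $\|P_{\leq k_J/2}\eta\|_2\la dA$ for all $t\leq t_J$, by (\ref{g1}) and (\ref{g2}). So (\ref{v2}) gives $\|(v,\omega)\|_2\la dA$, and the right side of (\ref{h2}) is $\la k^2dA^2$. Proposition \ref{rough}, with $\Theta^\flat=0$ and $Q\leq2$, now yields
$$
\|U_k(t_J)-U_k^*\|\la\Lambda_{J-1}^2d_JA^2.
$$
This implies (\ref{P2}) at level $J-1$.
\end{proof}

Combining Propositions \ref{vel}--\ref{transfer}, we obtain the required a priori estimates.

\begin{corollary}\label{cor}
The solution of (\ref{r1})--(\ref{r3}), (\ref{seed}) exists on $[t_{N+1},t_{J_0}]$, and satisfies there (\ref{boot}) and the conclusions of Propositions \ref{vel} and \ref{lip}. Moreover,
\begin{equation}\label{lower}
\int_{s_J}^{t_J}\|w\|_2\,dt\geq d_{J+1}^2,\qquad J_0\leq J\leq N.
\end{equation}
\end{corollary}

\begin{proof}
Suppose that (\ref{boot}) holds up to $t_*$. By Proposition \ref{transfer} and downward induction, every layer with $t_{J+1}\leq t_*$ is seeded. Proposition \ref{growth} then improves the last inequality in (\ref{boot}) by a factor $\frac12$. Proposition \ref{lip} and (\ref{v3}) do the same for the other two. By continuity, we can take $t_*=t_{J_0}$. Since $c_{k_J}=A_J$, we have $\int_{s_J}^{t_J}\|w^J\|_2dt\gtrsim A_J/R_J$. So (\ref{lower}) follows from (\ref{g2}) and (\ref{amp}).
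\end{proof}

We can now pass to the limit. From here on, $\Theta$ denotes again the full profile.

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
Fix $\nu\geq1$ and let $N\to\infty$. By Corollary \ref{cor}, the functions $\zeta$ and $\Phi_t^{\pm1}$ are uniformly Lipschitz, and $\eta,v,w$ are uniformly H\"older continuous, in space and time. The functions $\omega,\nabla v,F,\p_xF$ are uniformly bounded. Along a subsequence, the former converge locally uniformly for $t>0$, and the latter converge weakly-$*$. The limit solves (\ref{r1})--(\ref{r3}) in distributions on the reflected domain, with $\mathcal J=I$ and with the full profile $\Theta$. By (\ref{amp}) and (\ref{v3}), $(\eta,v,\nabla v,w)\to0$ uniformly as $t\to0$. The lower bound (\ref{lower}) holds for all $J\geq J_0$.

In the limit, $\omega=\p_zv$. So (\ref{r1}) says that the distribution
$$
\p_tb+\p_x(b^2)+\p_z(wb)-\Delta_\nu b+\nu\p_x\int_0^z\eta\,dz'-f^1
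$$
is independent of $z$. Its spatial mean vanishes, because $\int_0^1v\,dz=0$. It is therefore the $x$-derivative of a surface pressure, and $(b,w,\theta)$ solves (\ref{2d}), with initial data $(0,\Theta)$. The boundary conditions are encoded in the reflection.

The limit maps $\Phi_t$ form a volume preserving bi-Lipschitz flow of $(b,w)$, and $\theta\circ\Phi_t=\Theta$. Thus $\theta$ is bounded in $LL^\beta$ for each $\beta>1$, and its $L^2$ norm is conserved. By (\ref{wF}), $w$ is bounded in $LL^\beta$ as well. For $\nu=n^2$, the velocity in (\ref{scale}) belongs to $L^\infty(0,T;W^{1,\infty})$. Its time derivative is bounded in the dual of the space of $H^1$ fields obeying the divergence constraint, since $w$ and $\theta$ are bounded. So the velocity is an admissible test function, and equality holds in (\ref{energy}).

Now take $n=1$. On every interval $(0,t)$, the function $w$ is continuous, has zero mean in $x$, and does not vanish identically, by (\ref{lower}). Hence the translations in $x$ which leave it invariant on $(0,t)$ form a finite subgroup of $\mathbb T$. The initial data and the force are invariant under all translations. Translating the solution by angles which are pairwise distinct modulo $2\pi\mathbb Q$, we obtain the required continuum. The smallness of $f$ and $\Theta-\Theta_*$ was shown in section \ref{sec3}.
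\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
The profile $\Theta$ and the force $f$ do not depend on $\nu$. Let $(v_n,w_n,\theta_n)$ be given by (\ref{scale}) and the solution just constructed for $\nu=n^2$. Then $|v_n|\lesssim1/n$. The functions $w_n$ and $\theta_n$ are bounded, uniformly H\"older continuous in time, and $2\pi/n$-periodic in $x$, and $w_n$ has zero mean in $x$. This gives the stated convergences along a subsequence. Testing (\ref{pe3}) with $z$, and using the energy equality, we get
$$
\int_\Omega z(\theta_n(t)-\Theta)=\int_0^t\!\!\int_\Omega w_n\theta_n\geq\int_0^t\|\nabla v_n\|_2^2\,ds-\frac C{n^2}.
$$
Since $\|\nabla v_n\|_2\geq\|\p_zw_n\|_2\geq\|w_n\|_2$, (\ref{lower}) bounds the last integral from below by a positive number independent of $n$. Let $n\to\infty$. The limit velocity is zero while $\theta_\infty(t)\neq\Theta=\theta_\infty(0)$, so (\ref{pe3}) fails.
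\end{proof}

\section{Uniqueness of solutions}\label{sec5}

In this section, we return to general three-dimensional solutions and to the notation of the introduction. Constants may depend on $T$ and on the norms of $(\bar v,\bar w,\bar\theta)$ in Theorem \ref{thm3}.

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
Let $(v,\theta)$ be another Leray--Hopf solution with the same data, and set $(\tilde v,\tilde w,\tilde\theta)=(v-\bar v,w-\bar w,\theta-\bar\theta)$ and $\tilde u=(\tilde v,\tilde w)$. The field $\bar v$ is an admissible test function for $v$. Since $\p_t\bar v+\bar u\cdot\nabla\bar v$ is bounded, the equation for $\bar v$ can be tested with $\tilde v$. Combining these two identities with (\ref{energy}), we get
$$
\frac12\|\tilde v(t)\|_2^2+\int_0^t\|\nabla\tilde v\|_2^2\,ds\leq\int_0^t\!\!\int_\Omega\big(\tilde\theta\tilde w-\tilde v\cdot(\tilde u\cdot\nabla)\bar v\big).
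$$
As $\|\tilde w\|_2\lesssim\|\nabla\tilde v\|_2$, the Young and Gronwall inequalities give
\begin{equation}\label{u1}
\|\tilde v(t)\|_2^2+\int_0^t\|\tilde u\|_2^2\,ds\lesssim\int_0^t\|\tilde\theta\|_2^2\,ds.
\end{equation}

Extend $\bar v,\bar\theta$ evenly and $\bar w$ oddly across the walls. Let $\theta_\varepsilon=j_\varepsilon*\bar\theta$ be a standard mollification in space, with $0<\varepsilon<e^{-1}$, and set $L=\log(1/\varepsilon)$. Then $|\theta_\varepsilon-\bar\theta|\lesssim\varepsilon L$ and $|\nabla\theta_\varepsilon|\lesssim L$. The commutator $r_\varepsilon=\p_t\theta_\varepsilon+\bar u\cdot\nabla\theta_\varepsilon$ is given by
$$
r_\varepsilon(X)=\int\nabla j_\varepsilon(Y)\cdot\big(\bar u(X)-\bar u(X-Y)\big)\big(\bar\theta(X-Y)-\bar\theta(X)\big)\,dY,
$$
so that $|r_\varepsilon|\lesssim\varepsilon L^2$. Set $\vartheta=\theta-\theta_\varepsilon$. Testing (\ref{pe3}) with $\theta_\varepsilon$, and using $\|\theta(t)\|_2\leq\|\theta_0\|_2$, we obtain
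\begin{equation}\label{u2}
\frac12\|\vartheta(t)\|_2^2\leq\frac12\|\vartheta(0)\|_2^2-\int_0^t\!\!\int_\Omega\vartheta\,(\tilde u\cdot\nabla\theta_\varepsilon+r_\varepsilon).
\end{equation}

Suppose that the two solutions agree on $[0,t_0]$, which is true for $t_0=0$. Then $\|\vartheta\|_2\lesssim\varepsilon L$ on $[0,t_0]$. It follows from (\ref{u1}) and (\ref{u2}) that
$$
\|\vartheta(t)\|_2^2\leq C\varepsilon^2L^4+C_1L\int_{t_0}^t\|\vartheta\|_2^2\,ds,\qquad t\geq t_0,
$$
with $C_1$ independent of $t_0$ and $\varepsilon$. Hence $\|\vartheta(t)\|_2^2\leq CL^4\varepsilon^{2-C_1(t-t_0)}$. Letting $\varepsilon\to0$, we find $\tilde\theta=0$ for $t\leq t_0+1/C_1$, and then $\tilde v=0$ there, by (\ref{u1}). Finitely many such steps cover $[0,T]$.
\end{proof}

\end{document}
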